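\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PSS}{\mathrm{PSS}}
\DeclareMathOperator{\Thom}{Thom}

\begin{document}

\title{Spectral lifts from cap products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a graded Liouville domain, and $\Psi$ an oriented commutative tangential pair with Thom spectrum $R$. Porcelli and Smith proved that closed exact $\Psi$-branes $L$ and $K$ which are quasi-isomorphic over $\bZ$ become isomorphic in the spectral Fukaya category, once $L$ carries a suitable rank one $R$-local system.

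We give a short proof. The local system and the isomorphism are built together, one dimension at a time. Their obstructions are related by the cap product map $H^*(L)\to HF^*(L,K)$. Injectivity of this map lets the local system extend, and surjectivity lets the morphism extend.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

The Fukaya category of a Liouville domain is defined by counting rigid holomorphic curves. Floer homotopy theory also retains the moduli spaces of positive dimension, and one can ask whether the resulting category separates more Lagrangians than the classical one.

In \cite{PS1,PS2}, Porcelli and Smith construct spectral Donaldson--Fukaya categories whose morphisms are bordism classes of flow modules. They find a sequence of obstructions, in general non-zero, to lifting a quasi-isomorphism from $\bZ$. In \cite{PS3} they enlarge the category by rank one spectral local systems, and in \cite{PS4} they show that with this extra freedom a lift always exists. That theorem underlies their results on the bordism classes, stable homotopy types and normal invariants of quasi-isomorphic Lagrangians. The purpose of this note is to prove it more simply.

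\subsection{Results}

A \emph{commutative tangential pair} $\Psi=(\Theta\to\Phi)$ is a map of infinite loop spaces lying over $BO\to BU$; as in \cite{PS4}, ours are graded and oriented. Such a pair has a commutative Thom spectrum $R$, and a \emph{$\Psi$-local system} on $L$ is a map $L\to BGL_1(R)$. A $\Phi$-orientation of $X$ determines a background class $b^{can}\in H^2(X;\bZ/2)$. A compatible $\Theta$-orientation of a Lagrangian then determines a relative Spin structure, and so an object of $\scrF(X,b^{can};\bZ)$.

\begin{thm}[{\cite[Theorem 1.2]{PS4}}]\label{thm:main}
Let $\Psi=(\Theta\to\Phi)$ be an oriented commutative tangential pair, and $X$ a graded Liouville domain with a $\Phi$-orientation. Let $L,K\subseteq X$ be closed exact graded Lagrangians with compatible $\Theta$-orientations, and suppose $\alpha\colon L\to K$ is a quasi-isomorphism in $\scrF(X,b^{can};\bZ)$.

Then there are a $\Psi$-local system $\xi$ on $L$ and an isomorphism $(L,\xi)\to K$ in the spectral Fukaya category $\scrF(X;\Psi)$.
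\end{thm}

The isomorphism we construct truncates to the given $\alpha$, and the $\bZ$-local system underlying $\xi$ is trivial.

\begin{rmk}
We take as given the construction of $\scrF(X;\Psi)$ and its Whitehead theorem. Both predate \cite{PS4}, and are recalled in Section \ref{sec:recap}. We use no result proved in \cite{PS4}. That paper contains a separate theorem on stable Gauss maps, which is not discussed here.
\end{rmk}

\subsection{Methods of proof}

The proof in \cite{PS4} constructs a spectral Viterbo functor to a category of flow categories over $L$. It then identifies the image of $K$ with a twisted Morse flow category, by classifying `evaluation local systems' one handle at a time. This requires a comparison of Morse and Floer flow categories through smoothing theory, and a Morse--Bott description of the identity morphism, compatible with tangential structures, which rests on the estimates of \cite{FOOO}.

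We need none of these steps, because we never identify the Floer flow category. We solve directly for the local system $\xi$ and a flow module $\cW$ lifting $\alpha$. At the $k$-th stage there are two obstruction cochains,
\[
o\in C^{k+2}(L;\pi_kR) \ \text{ for } \xi, \qquad \omega\in CF^{k+1}(L,K;\pi_kR) \ \text{ for } \cW .
\]
One Pontrjagin--Thom calculation (Lemma \ref{lem:puncture}) shows that
\[
\delta\omega=\pm\, o\cap\alpha,
\]
and that altering $\xi$ by a cochain $c$ alters $\omega$ by $\pm\, c\cap\alpha$. Here $\cap$ is the usual action of $H^*(L)$ on $HF^*(L,K)$. Since $\alpha$ is a quasi-isomorphism, $c\mapsto c\cap\alpha$ is bijective on cohomology, and so both obstructions can be removed. This bijectivity is a statement of classical Floer theory, and is the only point at which we argue with holomorphic curves.

Several ingredients are due to others. The cochain $\omega$ is the obstruction of \cite{PS1,PS2}. The idea of extending $\xi$ cell by cell, using the bordism relations in a flow category to show that it extends, is from \cite{PS4}. Our cellular description of the cap product is a reduction of the loop space chains of Barraud and Cornea \cite{BC}. Solving an equation order by order when its linearisation is invertible is the familiar scheme of Hensel's lemma.

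\begin{rmk}
For cotangent bundles, a version of Theorem \ref{thm:main} was first proved by Asplund, Deshmukh and Pieloch \cite{ADP}, using a Hurewicz argument for modules over $R\wedge\Omega L_+$. Hedenlund and Oldervoll \cite{HO} have since identified suitably structured flow categories with parametrised spectra, which suggests a similar route in general. That route would also call for Floer theory with loop space coefficients, and for a comparison of the twisting construction of \cite{PS3} with the tensor product of parametrised spectra. Our argument uses only constant coefficients, and does not realise any flow category as a spectrum.
\end{rmk}

\section{Recap of the spectral Fukaya category}\label{sec:recap}

This section lists what we take from \cite{PS1,PS2,PS3}; a longer summary is given in \cite[Section 3]{PS4}. Our gradings are cohomological, so are the negatives of theirs. The symbol $\pm$ denotes a sign depending only on the degrees involved. We suppress the stabilisation and index data of \cite[Section 4.1]{PS3}, and stabilise further whenever necessary.

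\subsection{Flow categories and flow modules}

The pair $\Psi$ determines vector bundles $E(n)$ of rank $n$, with direct sum maps, whose Thom spaces form the ring spectrum $R$. An \emph{$E$-orientation} of a manifold is a lift of its stable tangent bundle to $E$. We write $\Omega_k\cong\pi_kR$ for the bordism group of closed $E$-oriented $k$-manifolds. Since $\Psi$ is oriented, $E$-oriented manifolds are oriented, and the signed count $\#$ identifies $\Omega_0$ with $\bZ$.

An \emph{$E$-oriented flow category} $\cF$ has a finite graded set of objects, and compact $E$-oriented manifolds with faces $\cF_{xz}$ of dimension $|z|-|x|-1$. The faces of $\cF_{xz}$ are identified with the products $\cF_{xy}\times\cF_{yz}$, associatively and compatibly with $E$-orientations. For an abelian group $A$ there is a cochain complex
\[
C^*(\cF;A)=\bigoplus_x A\cdot x,\qquad \delta x=\sum_{|y|=|x|+1}\#\cF_{xy}\cdot y .
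\]

A \emph{module} $\cW$ over $\cF$ will mean an $E$-oriented right flow module of degree zero. It consists of compact $E$-oriented manifolds $\cW_y$ of dimension $|y|$, empty when $|y|<0$, whose faces are identified in the same manner with the products $\cW_x\times\cF_{xy}$. A \emph{$k$-module} is the same data for $|y|\le k$ only. We say that $\cW$ \emph{lifts} the cochain $\sum_{|x|=0}\#\cW_x\cdot x$.

The following gluing construction is the basis of the obstruction theory of \cite{PS1,PS2}. See \cite[Lemmas 3.21 and 3.22]{PS1} for the smooth structure, and \cite[Section 4]{PS3} for the $E$-oriented setting.

\begin{lem}\label{lem:glue}
Let $\cW$ be a $k$-module and $|y|>k$. Gluing along the common faces $\cW_x\times\cF_{xx'}\times\cF_{x'y}$ gives a compact $E$-oriented manifold
\[
\cN_y=\bigcup_{0\le|x|\le k}\cW_x\times\cF_{xy}
\]
of dimension $|y|-1$, with the following properties.
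\begin{enumerate}
\item If $|y|=k+1$ then $\cN_y$ is closed. If all of these closed manifolds are nullbordant, $\cW$ extends to a $(k+1)$-module.
\item If $|z|=k+2$ then $\partial\cN_z=\pm\bigsqcup_{|y|=k+1}\cN_y\times\cF_{yz}$.
\end{enumerate}
\end{lem}

In (1), $\cW_y$ is a nullbordism of $\cN_y$ with its corners restored. The gluing involves only collars of the faces. It therefore also applies to bordisms of the pieces which are products along the faces, and to pieces having additional closed boundary components. Such components persist in the boundary of the result.

\subsection{Twisting by local systems}\label{sec:twist}

Let $G$ be the identity component of $GL_1(R)$. Then $BG$ is simply connected, and
\begin{equation}\label{eq:PT}
\pi_{k+1}BG\cong\pi_kG\cong\pi_kR\cong\Omega_k\qquad(k\ge1).
\end{equation}
Let $G(n)\subseteq\Omega^n\Thom(E(n))$ consist of the components which map to $G$. These spaces form an $\cI$-monoid, and the connectivity of the natural maps $\iota\colon G(n)\to G\simeq\Omega BG$ tends to infinity with $n$. All the manifolds below have bounded dimension, and we always take $n$ large compared with this bound.

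Let $P$ be a compact $E$-oriented manifold with faces. A map $g\colon P\to G(n)$ is adjoint to a map $P\times S^n\to\Thom(E(n))$. We make this transverse to the zero-section, keeping it fixed on any faces where it is already transverse. The preimage of the zero-section is the \emph{zero-set} of $g$. It is a compact $E$-oriented manifold with faces, of the same dimension as $P$, and its formation commutes with taking faces and products \cite[Section 7]{PS3}. If $g$ is constant at the unit, the zero-set is $P$. If $P=\partial D^{k+1}$ with $k\geq 1$, the class of the zero-set is the image of $[g]$ under the Pontrjagin--Thom isomorphism \eqref{eq:PT}.

Let $Y$ be a based finite cell complex, and $\Omega Y$ its Moore loop space. A flow category \emph{over $Y$} is equipped with maps $\ev\colon\cF_{xy}\to\Omega Y$ taking composition to concatenation. Given a based map $\xi\colon Y\to BG$, a \emph{$\xi$-lift} of a map $\lambda\colon P\to\Omega Y$ is a map $g\colon P\to G(n)$ together with a homotopy
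\[
\iota\circ g\simeq\Omega\xi\circ\lambda .
\]
Because $\iota$ is highly connected, a $\xi$-lift given on a subcomplex of $P$ extends over $P$.

\emph{Twisting data} for $\xi$ consist of $\xi$-lifts $\cF_{xz}\to G(n_{xz})$ of the maps $\ev$, which restrict on each face $\cF_{xy}\times\cF_{yz}$ to the product of the lifts on the factors. They are chosen by induction on dimension: the earlier choices prescribe a lift on $\partial\cF_{xz}$, and one takes any extension. The zero-sets $\cF^\xi_{xz}$ form the $E$-oriented \emph{twisted flow category} $\cF^\xi$ of \cite[Section 7]{PS3}.

\begin{rmk}
The maps $\iota$ respect products up to coherent homotopy, and these homotopies enter into the product of two lifts. (They become unnecessary if the $\cI$-monoid is replaced by a cofibrant one, cf.\ \cite{SS}.) This bookkeeping serves only to prescribe the lift on $\partial\cF_{xz}$, and its details play no role below.
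\end{rmk}

\subsection{The Fukaya category}\label{sec:fuk}

Let $L$ and $K$ be $\Theta$-oriented closed exact Lagrangians. We use three facts.

\begin{enumerate}
\item[(F1)] The compactified spaces of Floer strips form an $E$-oriented flow category $\cM^{LK}$ \cite[Theorem 5.13]{PS3}. The underlying orientations are the usual ones, obtained by gluing on caps and trivialising determinant lines by means of the relative Spin structures. In particular $C^*(\cM^{LK};\bZ)=CF^*(L,K)$; cf.\ \cite[Lemma 7.20 and Proposition 7.25]{PS3}.

\item[(F2)] Collapse a tree in $L$ containing the endpoints of the Hamiltonian chords. Restricting strips to their boundary on $L$ makes $\cM^{LK}$ a flow category over the quotient, which we identify with $L$. For $\xi\colon L\to BG$, the degree zero morphisms $(L,\xi)\to K$ in $\scrF(X;\Psi)$ are by definition the bordism classes of modules over $(\cM^{LK})^\xi$, formed with any choice of twisting data. The truncation functor to $\scrF(X,b^{can};\bZ)$ sends $(L,\xi)$ to $L$, since $BG$ is simply connected, and sends a module to the class of the cocycle it lifts \cite[Section 7]{PS3}.

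\item[(F3)] (Whitehead theorem.) A morphism in $\scrF(X;\Psi)$ whose truncation is a quasi-isomorphism is an isomorphism; see \cite[Theorem 5.51 and Corollary 7.13]{PS1} and \cite[Remark 4.33]{PS3}.
\end{enumerate}

\section{Cap products}

\subsection{Cellular flow categories}

Let $Y$ be a finite CW complex with a single vertex $*$. Write $Y_j$ for its $j$-skeleton, and $C_j(Y)=H_j(Y_j,Y_{j-1})$. If $P$ is a compact oriented $(j-1)$-manifold, a map $\lambda\colon(P,\partial P)\to(\Omega Y_j,\Omega Y_{j-1})$ has an adjoint
\[
(P\times I,\partial(P\times I))\longrightarrow(Y_j,Y_{j-1}).
\]
The image of the fundamental class is the chain $\sigma(\lambda)\in C_j(Y)$ \emph{swept out} by $\lambda$.

\begin{defn}
An $E$-oriented flow category $\cF$ over $Y$ is \emph{cellular} if $\ev(\cF_{xy})\subseteq\Omega Y_{|y|-|x|}$ whenever $|y|>|x|$.
\end{defn}

In that case the loops over $\partial\cF_{xy}$ are concatenations of loops in lower skeleta, so $\cF_{xy}$ sweeps out a chain $\sigma_{xy}\in C_{|y|-|x|}(Y)$. Let $\alpha=\sum\alpha_x x\in C^0(\cF;\bZ)$ be a cocycle. For $c\in C^j(Y;A)$ with $j\ge1$, define
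\begin{equation}\label{eq:cap}
c\cap\alpha=\sum_{|x|=0,\ |y|=j}\alpha_x\,\langle c,\sigma_{xy}\rangle\, y\ \in\ C^j(\cF;A).
\end{equation}
For $j=0$ put $c\cap\alpha=c(*)\,\alpha$.

\begin{defn}
The cocycle $\alpha$ is a \emph{generator} if $c\mapsto\pm\, c\cap\alpha$ is a quasi-isomorphism of complexes $C^*(Y;\bZ)\to C^*(\cF;\bZ)$.
\end{defn}

Both complexes are finitely generated and free, so a generator gives isomorphisms
\begin{equation}\label{eq:iso}
\cap\,\alpha\colon H^*(Y;A)\longrightarrow H^*(\cF;A)
\end{equation}
for every abelian group $A$.

\subsection{Generators from Floer theory}

The next result restates the classical fact that the action of $H^*(L)$ on $HF^*(L,K)$ agrees with the Floer product, cf.\ \cite{Lec}.

\begin{prop}\label{prop:floer}
Suppose $L$ is connected. There is a homotopy equivalence $r\colon L\to Y$ which makes $\cM^{LK}$ a cellular flow category over $Y$, and for which every cocycle $\alpha\in CF^0(L,K)$ representing a quasi-isomorphism is a generator.
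\end{prop}

\begin{proof}
Choose a self-indexing Morse function $f$ on $L$ with one minimum, and a Morse--Smale metric. Let $\varphi_t$ be the negative gradient flow, and put $L_j=f^{-1}(-\infty,j+\frac12]$. The set $\cA(p)$ of points flowing to a critical point $p$ is a co-oriented submanifold whose codimension is the index of $p$. Write strips as $u(s,t)$, with $u(s,0)\in L$. For generic choices, all endpoints of chords on $L$ flow to the minimum, and on each space of parametrised strips the map $u\mapsto u(0,0)$ is transverse to every $\cA(p)$.

Let $j=|y|-|x|$. The boundary paths of the broken strips in $\cM^{LK}_{xy}$ cover a compact subset of $L$. This subset consists of chord endpoints and of images of spaces of parametrised strips of dimension at most $j$. It therefore misses $\cA(p)$ whenever $p$ has index greater than $j$, so $\varphi_T$ carries it into $L_j$ for large $T$. Fix $T$ so that this holds for all $x,y$, and so that $\varphi_T$ carries the chord endpoints into $L_0$.

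Morse theory provides a CW complex $Y$, with one cell for each critical point, and a map $q\colon L\to Y$ restricting to homotopy equivalences $L_j\to Y_j$. Set $r=q\circ\varphi_T$. This collapses the ball $\varphi_T^{-1}(L_0)$, inside which we choose the tree of (F2), and it makes $\cM^{LK}$ cellular over $Y$.

The coefficient of the cell $p$ in a class in $H_j(L_j,L_{j-1})\cong C_j(Y)$ is its intersection number with $\cA(p)$. As $\cA(p)$ is invariant under the flow, the coefficient of $p$ in $\sigma_{xy}$ is the signed count of parametrised strips from $x$ to $y$ satisfying
\begin{equation}\label{eq:marked}
u(0,0)\in\cA(p).
\end{equation}
So $c\mapsto c\cap\alpha$ counts strips with input $\alpha$ subject to \eqref{eq:marked}; in degree zero these are the constant strips. By (F1), the signs are the usual ones.

Let $\PSS\colon C^*(Y;\bZ)\to CF^*(L,L)$ count perturbed holomorphic discs with one output and with a boundary marked point mapping to $\cA(p)$. Since $L$ is closed and exact, this is a quasi-isomorphism; see \cite{Alb}, and \cite{Sei,Zap} for integer coefficients. Since $\alpha$ is a quasi-isomorphism, so is the chain map
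\begin{equation}\label{eq:product}
c\longmapsto\pm\,\mu^2(\alpha,\PSS(c)).
\end{equation}

To compare the two maps, glue the disc to the $(L,L)$-input of the triangle defining $\mu^2$. The result is a strip with one marked point on its $L$-boundary, whose perturbation data agree with the Floer datum for $(L,K)$ on both ends. Deform these data, keeping the ends fixed, to the translation-invariant ones. By exactness there is no bubbling. The one-dimensional parametrised moduli spaces therefore have boundary points of three kinds: the two ends of the deformation, breaking of a Floer strip, and the marked point reaching the boundary of $\cA(p)$. Breakings at the input cancel, because $\delta\alpha=0$. Hence the isolated parametrised solutions define a chain homotopy from \eqref{eq:product} to $c\mapsto\pm\,c\cap\alpha$, and the latter is also a quasi-isomorphism.
\end{proof}

\section{Constructing the local system}

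The remaining argument involves no symplectic geometry.

\begin{thm}\label{thm:lift}
Let $\cF$ be a cellular $E$-oriented flow category over $Y$, and let $\alpha\in C^0(\cF;\bZ)$ be a generator. Then there are a map $\xi\colon Y\to BG$, twisting data for $\xi$, and a module over $\cF^\xi$ which lifts $\alpha$.
\end{thm}

\subsection{Obstruction cocycles as zero-sets}

We recall classical obstruction theory for the simply connected target $BG$ \cite[Section V.5]{Whi}, using \eqref{eq:PT} to identify the coefficients. Let $k\ge1$.

A map $\xi\colon Y_{k+1}\to BG$ has an \emph{obstruction cocycle} $o(\xi)\in C^{k+2}(Y;\Omega_k)$, whose value on a cell is the class of $\xi$ on its attaching sphere. It is natural under cellular maps, and vanishes exactly when $\xi$ extends to $Y_{k+2}$.

Two such maps $\xi,\xi'$ which agree on $Y_k$ define a map on the $(k+1)$-skeleton of the cylinder on $Y_{k+1}$. The obstruction cocycle of that map is the \emph{difference cochain} $d(\xi,\xi')\in C^{k+1}(Y;\Omega_k)$. It satisfies
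\begin{equation}\label{eq:diff}
o(\xi')-o(\xi)=\pm\,\delta d(\xi,\xi'),
\end{equation}
and for fixed $\xi$, every cochain is $d(\xi,\xi')$ for some $\xi'$.

\begin{lem}\label{lem:puncture}
Let $k\geq 1$, let $U$ be a finite CW complex with one vertex, and let $\zeta\colon U_{k+1}\to BG$ be a based map. Let $P$ be a compact $E$-oriented $(k+1)$-manifold with faces, with a map
\[
\lambda\colon(P,\partial P)\longrightarrow(\Omega U_{k+2},\Omega U_{k+1}),
\]
and let $g\colon\partial P\to G(n)$ be a $\zeta$-lift of $\lambda|_{\partial P}$.

Then $g$ extends over the complement $P^\circ$ of finitely many disjoint balls in the interior of $P$, in such a way that its zero-set over the new boundary spheres has total class $\pm\langle o(\zeta),\sigma(\lambda)\rangle\in\Omega_k$.
\end{lem}

\begin{proof}
Triangulate $P$, and obtain $P^\circ$ by removing a small open ball from the interior of each top-dimensional simplex. Then $P^\circ$ deformation retracts onto the $k$-skeleton, which contains $\partial P$. The pair $(\Omega U_{k+2},\Omega U_{k+1})$ is $k$-connected. After a homotopy of $\lambda$ relative to $\partial P$, which does not change $\sigma(\lambda)$, we may therefore assume that $\lambda(P^\circ)\subseteq\Omega U_{k+1}$. Now $\Omega\zeta\circ\lambda$ is defined on $P^\circ$, and we extend $g$ to a $\zeta$-lift there.

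Let $D$ be one of the balls. The adjoint of $\lambda|_D$ is a map of pairs $(D\times I,\partial(D\times I))\to(U_{k+2},U_{k+1})$. By naturality of the obstruction cocycle, the composition
\[
\partial(D\times I)\longrightarrow U_{k+1}\xrightarrow{\ \zeta\ }BG
\]
has class $\langle o(\zeta),\sigma(\lambda|_D)\rangle$. This composition is adjoint to $\Omega\zeta\circ\lambda|_{\partial D}\simeq\iota\circ g|_{\partial D}$. So the zero-set of $g|_{\partial D}$ has class $\pm\langle o(\zeta),\sigma(\lambda|_D)\rangle$, with a sign independent of $D$. Finally $\sum_D\sigma(\lambda|_D)=\sigma(\lambda)$, because $P^\circ\times I$ maps into $U_{k+1}$.
\end{proof}

\subsection{Set-up for the induction}

For $k\ge1$, a \emph{solution of order $k$} consists of:
\begin{itemize}
\item a based map $Y_k\to BG$ which admits an extension to $Y_{k+1}$;
\item twisting data for this map on all the $\cF_{xy}$ of dimension less than $k$, constant at the unit on those of dimension zero;
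\item a $k$-module $\cW$ over the twisted spaces, which lifts $\alpha$.
\end{itemize}
The second item makes sense because $\cF$ is cellular, and the third because a $k$-module only involves spaces $\cF_{xy}$ of dimension less than $k$. The zero-dimensional spaces are unchanged by the twisting, so the twisted cochain complex is $C^*(\cF;A)$.

A solution of order $1$ exists. Take the constant map and constant twisting data, and for $|x|=0$ let $\cW_x$ be a finite set with $\#\cW_x=\alpha_x$. Since $\delta\alpha=0$, Lemma \ref{lem:glue}(1) extends this to a $1$-module. For large $k$, a solution of order $k$ is the conclusion of Theorem \ref{thm:lift}. It remains to pass from order $k$ to order $k+1$.

\subsection{Identifying the obstructions}

Fix a solution of order $k$. Choose an extension $\xi\colon Y_{k+1}\to BG$ of its map, and extend the twisting data over the spaces $\cF_{xy}$ of dimension $k$. The closed manifolds $\cN_y$ of Lemma \ref{lem:glue}, formed from $\cW$ and the twisted spaces, are then defined for $|y|=k+1$. Put
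\[
\omega(\xi,\cW)=\sum_{|y|=k+1}[\cN_y]\cdot y\ \in\ C^{k+1}(\cF;\Omega_k).
\]

\begin{lem}\label{lem:identities}
The following hold for any choices of the extended twisting data.
\begin{enumerate}
\item[(a)] $\delta\omega(\xi,\cW)=\pm\,o(\xi)\cap\alpha$.
\item[(b)] If $\xi'$ is another extension to $Y_{k+1}$, then $\omega(\xi',\cW)-\omega(\xi,\cW)=\pm\,d(\xi,\xi')\cap\alpha$.
\item[(c)] For any $b\in C^k(\cF;\Omega_k)$ there is a $k$-module $\cW'$ lifting $\alpha$ with $\omega(\xi,\cW')=\omega(\xi,\cW)+\delta b$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $|z|=k+2$. We try to form the manifold $\cN_z$ of Lemma \ref{lem:glue}(2). For $1\le|x|\le k$ the space $\cF_{xz}$ has dimension at most $k$, so $\cF^\xi_{xz}$ is defined. For $|x|=0$ it has dimension $k+1$, and the twisting data only give a $\xi$-lift on its boundary.

For each $x$ of degree zero, apply Lemma \ref{lem:puncture} with $U=Y$, $\zeta=\xi$, $P=\cF_{xz}$ and $\lambda=\ev$. The zero-set over $P^\circ$ has the faces $\cF^\xi_{xy}\times\cF^\xi_{yz}$ required of $\cF^\xi_{xz}$. The rest of its boundary is a closed manifold $S_x$, with
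\[
[S_x]=\pm\langle o(\xi),\sigma_{xz}\rangle .
\]
Use this zero-set in place of $\cF^\xi_{xz}$ in the gluing. The result is a compact $E$-oriented manifold with boundary
\[
\pm\bigsqcup_{|y|=k+1}\cN_y\times\cF_{yz}\ \ \sqcup\ \bigsqcup_{|x|=0}\cW_x\times S_x .
\]
It follows that
\[
\sum_{|y|=k+1}[\cN_y]\cdot\#\cF_{yz}=\pm\sum_{|x|=0}\alpha_x\langle o(\xi),\sigma_{xz}\rangle
\]
in $\Omega_k$. By \eqref{eq:cap}, this is the coefficient of $z$ in (a).

(b) Let $U$ be the reduced cylinder on $Y_{k+1}$, and let $\zeta\colon U_{k+1}\to BG$ be the map defined by $\xi$ and $\xi'$. For $|x|=0$ and $|y|=k+1$, take $P=\cF_{xy}\times[0,1]$, and let $\lambda(u,t)$ be the loop $\ev(u)$ at height $t$. Then $\sigma(\lambda)=\pm\,\sigma_{xy}\times[0,1]$. The two twisting data on $\cF_{xy}$ agree on $\partial\cF_{xy}$, where they are prescribed by the solution of order $k$. Together they define a $\zeta$-lift on $\partial P$, which is independent of $t$ along $\partial\cF_{xy}\times[0,1]$.

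Apply Lemma \ref{lem:puncture}. The zero-set over $P^\circ$ is a bordism from $\cF^\xi_{xy}$ to $\cF^{\xi'}_{xy}\sqcup S_x$, and is a product along the faces. Here $S_x$ is closed, with
\[
[S_x]=\pm\langle d(\xi,\xi'),\sigma_{xy}\rangle .
\]
The other pieces $\cW_x\times\cF^\xi_{xy}$ of $\cN_y$, those with $1\le|x|\le k$, are the same for $\xi$ and $\xi'$. Glue the cylinders on these pieces to the products of the $\cW_x$, for $|x|=0$, with the bordisms just constructed. This gives a bordism from $\cN_y$ to $\cN'_y\sqcup\bigsqcup_{|x|=0}\cW_x\times S_x$, where $\cN'_y$ is formed using $\xi'$. Taking bordism classes gives the coefficient of $y$ in (b).

(c) Let $V_x$ be closed $E$-oriented $k$-manifolds, one for each $x$ of degree $k$. Replacing $\cW_x$ by $\cW_x\sqcup V_x$ gives another $k$-module, which still lifts $\alpha$ because $k\ge1$. The effect on $\cN_y$ is to add $\bigsqcup_x V_x\times\cF_{xy}$, so $\omega$ changes by $\pm\,\delta\big(\sum[V_x]\cdot x\big)$. Choose the $V_x$ to represent $\pm b$.
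\end{proof}

\subsection{Killing the obstructions}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Take a solution of order $k$ and an extension $\xi$ as above. We use the isomorphism \eqref{eq:iso} with $A=\Omega_k$.

By Lemma \ref{lem:identities}(a), $o(\xi)\cap\alpha$ is exact. Since \eqref{eq:iso} is injective, the cocycle $o(\xi)$ is exact. By \eqref{eq:diff}, we can change $\xi$ on the $(k+1)$-cells so that $o(\xi)=0$.

For this new $\xi$, Lemma \ref{lem:identities}(a) says that $\omega(\xi,\cW)$ is a cocycle. Since \eqref{eq:iso} is surjective,
\[
\omega(\xi,\cW)=c\cap\alpha-\delta b
\]
for a cocycle $c\in C^{k+1}(Y;\Omega_k)$ and a cochain $b\in C^k(\cF;\Omega_k)$. Choose $\xi'$ with $d(\xi,\xi')=\pm c$, taking the sign for which Lemma \ref{lem:identities}(b) gives $\omega(\xi',\cW)=-\delta b$. As $c$ is a cocycle, \eqref{eq:diff} shows that $o(\xi')=0$. By Lemma \ref{lem:identities}(c), there is a $k$-module $\cW'$ lifting $\alpha$ with $\omega(\xi',\cW')=0$.

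Now $\xi'$ extends to $Y_{k+2}$, and $\cW'$ extends to a $(k+1)$-module by Lemma \ref{lem:glue}(1). This is a solution of order $k+1$, which completes the induction.
\end{proof}

\begin{ex}
Let $Y=S^d$ with $d\ge3$, and let $\cF$ have two objects $x,y$, of degrees $0$ and $d$. The closed manifold $\cF_{xy}$ has a class $\theta\in\Omega_{d-1}$, and $\sigma_{xy}=m[S^d]$ for some integer $m$. By Lemma \ref{lem:identities}(b), twisting by $\xi\in\pi_dBG\cong\Omega_{d-1}$ replaces $\theta$ by $\theta\pm m\xi$, and $x$ lifts to a module exactly when this vanishes. The cocycle $x$ is a generator when $m=\pm1$, and then there is exactly one such $\xi$.

If $m=0$ and $\theta\ne0$ there is none. So the hypothesis of Theorem \ref{thm:lift} cannot be replaced by a condition on the moduli spaces of dimension at most one.
\end{ex}

\subsection{Lifting quasi-isomorphisms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
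Represent $\alpha$ by a cocycle in $CF^0(L,K)$, and suppose first that $L$ is connected. By Proposition \ref{prop:floer}, $\cM^{LK}$ is cellular over some $Y\simeq L$, and $\alpha$ is a generator. Theorem \ref{thm:lift} gives a map $Y\to BG$, and a module lifting $\alpha$ over the corresponding twist of $\cM^{LK}$. Let $\xi$ be the composition
\[
L\xrightarrow{\ r\ }Y\longrightarrow BG\longrightarrow BGL_1(R).
\]

If $L$ has several components $L_i$, then $\cM^{LK}$ is the disjoint union of the $\cM^{L_iK}$, and \eqref{eq:product} is, on cohomology, the direct sum of the corresponding maps for the $L_i$. Each component of $\alpha$ is therefore a generator, and we make the same construction on each $L_i$.

In either case, by (F2) the module defines a morphism $(L,\xi)\to K$ in $\scrF(X;\Psi)$ whose truncation is $\alpha$. By (F3), it is an isomorphism.
\end{proof}

\end{document}
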